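# Supersymmetric Indices of 3d $S$-fold SCFTs at Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest $S$-fold SCFT is obtained by gauging the diagonal $U(N)$ symmetry of $T(U(N))$ at Chern–Simons level $k$. We determine the first non-trivial term of its supersymmetric index for every $N\ge2$ and every $|k|\ge4$, with all monopole sectors included. This term appears at order $x^N$ and signals enhancement to $\mathcal N=4$ supersymmetry at every rank. We also show that, for any hyperbolic monodromy, the index tends to $1$ at large $N$. This agrees with the Kaluza–Klein spectrum of the holographic dual.

## 1 Introduction

A duality wall crossing $N$ D3-branes on a circle gives a three dimensional theory built from $T(U(N))$ [3, 4]. For the monodromy $J_k=-ST^k$, the two $U(N)$ symmetries of $T(U(N))$ are gauged diagonally at level $k$. This description has $\mathcal N=3$ supersymmetry, whereas the dual $\mathrm{AdS}_4$ solution for hyperbolic monodromy has $\mathcal N=4$ [4].

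Garozzo, Lo Monaco, Mekareeya and Sacchi [1] studied this enhancement through the index. For $N=2$ and $|k|\ge4$ they found $1-x^2+\dots$, where $-x^2$ is the extra supersymmetry current. The case $N=2$, $|k|=3$ had been treated in [5]. Beratto, Mekareeya and Sacchi [2] then found $1-2x^3+\dots$ for $N=3$ and conjectured enhancement for all $N$. Enhancement is also expected from the effective superpotential, which preserves an axial $U(1)$ [2, 5, 6]. As far as we know, the index has not been computed for $N\geq4$. In particular, it has not been compared with the Kaluza–Klein spectrum found in [7, 8].

Let $a$ be the axial fugacity. Our main result is that, for all $N\ge2$ and $|k|\ge4$,

$$\mathcal I_{N,k}=1-x^N\left(a^{N-2}+a^{N-4}+\dots+a^{2-N}\right)+O(x^{N+1}).\tag{1.1}$$

For $|k|=3$ we obtain the weaker statement

$$\mathcal I_{N,\pm3}=1+O(x^{2N/3}).\tag{1.2}$$

For a circular quiver with levels $|k_i|\ge2$, not all of modulus $2$, there is a constant $\kappa>0$, depending only on the levels, such that

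$$\mathcal I_{N;k_1,\dots,k_L}=1+O(x^{\kappa N}).\tag{1.3}$$

The physical inputs are the localisation formula and the self-mirror property of $T(U(N))$, both also used in [1, 2]. Several tools are borrowed:

- The view of the $T(U(N))$ index as an $S$-duality kernel comes from [9, 10].
- The eigenvalue equation (2.9) is the index form of the basic duality move of [11]. Its hyperbolic analogue is the Baxter equation of [12].
- Separating positive, zero and negative fluxes in a Gaussian integral is Kim's large $N$ method [13].

The new ingredient is a finite $N$ estimate, (3.4), which holds in every flux sector.

Section 2 sets up the index and section 3 proves the estimate. Section 4 treats a single $T$-link and section 5 treats several. Section 6 lists open problems. Three properties of $T(U(N))$ are derived in Appendix A.

## 2 3d $S$-fold SCFTs and their index

### 2.1 The index

Put $t=xa$, $u=x/a$, $q=tu=x^2$ and $(y)_\infty=\prod_{j\ge0}(1-yq^j)$. A tilde denotes the exchange $t\leftrightarrow u$. We work with formal series in $x^{1/2}$, and $\oint_z$ takes the constant term in $z$. We write $z_{ij}=z_i/z_j$, $z^m=\prod_iz_i^{m_i}$ and $\det z=\prod_iz_i$.

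For a flux $m\in\mathbb Z^N$, let $\ell(m)$ be the number of non-zero entries, and

$$\Sigma m=\sum_im_i,\qquad |m|=\sum_i|m_i|,\qquad \rho(m)=\tfrac12\sum_{i<j}|m_i-m_j|.$$

The hypermultiplet, the gauge measure and the $\mathcal N=4$ vector multiplet contribute

$$h(y,b)=u^{|b|/2}\prod_\pm\frac{(ut^{1/2}x^{|b|}y^{\pm1})_\infty}{(t^{1/2}x^{|b|}y^{\pm1})_\infty},\qquad \Delta_m(z)=\frac1{N!}\prod_{i\ne j}(1-x^{|m_i-m_j|}z_{ij}),$$

$$V_m(z)=u^{-2\rho(m)}\Delta_m(z)\prod_{i,j}\frac{(tx^{|m_i-m_j|}z_{ij})_\infty}{(ux^{|m_i-m_j|}z_{ij})_\infty}.\tag{2.1}$$

Attaching a $U(N')\times U(N)$ bifundamental and gauging $U(N')$ defines the operator

$$(\mathsf Q^{N,N'}_{w_0,n_0}f)(z,m)=\sum_{m'\in\mathbb Z^{N'}}\oint_{z'}w_0^{\Sigma m-\Sigma m'}\Big(\frac{\det z}{\det z'}\Big)^{n_0}V_{m'}(z')\prod_{i,j}h\Big(\frac{z_i}{z'_j},m_i-m'_j\Big)f(z',m').\tag{2.2}$$

The index $Z_N(z,m;w,n)$ of $T(U(N))$ is given by $Z_0=1$ and $Z_N=\mathsf Q^{N,N-1}_{w_N,n_N}Z_{N-1}$. It is homogeneous of degree $\Sigma n$ in $z$ and of degree $\Sigma m$ in $w$. The $S$-fold index is

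$$\mathcal I_{N,k}=\sum_{m\in\mathbb Z^N}\oint_zq^{-\rho(m)}\Delta_m(z)\,z^{-km}\,Z_N(z,m;z,m).\tag{2.3}$$

The signs $(-1)^m$ of [1] have been absorbed into the integration variables. The other choice of diagonal subgroup replaces $k$ by $-k$, and we treat both signs.

We take mirror symmetry [3] as given, in the form

$$Z_N(z,m;w,n)=\tilde Z_N(w,n;z,m).\tag{2.4}$$

It implies that $Z_N$ is invariant under permutations of the pairs $(w_i,n_i)$.

It is useful to count fluxes by levels. Let $\nu_b(m)$ be the number of entries $\ge b$ if $b>0$, and the number of entries $\le b$ if $b<0$. Then $|m|=\sum_b\nu_b$ and $\ell(m)=\nu_1+\nu_{-1}$. The distance $|m_i-m'_j|$ is the number of levels that count exactly one of the two entries. With $\delta_b=\nu_b(m)-\nu_b(m')$, this gives

$$c(m,m'):=\tfrac12\sum_{i,j}|m_i-m'_j|-\rho(m)-\rho(m')=\tfrac12\sum_b\delta_b(\delta_b-N+N').\tag{2.5}$$

Finally, define $F_{m,n}$ by

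$$Z_N=u^{\rho(m)}t^{\rho(n)}\,\Pi_m(z)\,\tilde\Pi_n(w)\,F_{m,n}(z,w),\qquad \Pi_m(z)=\prod_{i,j}\frac{(qx^{|m_i|+|m_j|}z_{ij})_\infty}{(tx^{|m_i|+|m_j|}z_{ij})_\infty}.\tag{2.6}$$

The zero-point factors in (2.3) then cancel:

$$\mathcal I_{N,k}=\sum_m\oint_z\mu_m(z)\,z^{-km}F_{m,m}(z,z),\qquad \mu_m=\Delta_m\Pi_m\tilde\Pi_m.\tag{2.7}$$

### 2.2 Three properties of $T(U(N))$

The following statements are derived in Appendix A.

**A bound on charges.** Let $t^ju^lz^ew^f$ be a monomial of $u^{-\rho(m)}t^{-\rho(n)}Z_N$, and let $K\subset\{1,\dots,N\}$. Then

$$l\ge0,\qquad 2l\ge\sum_{i\in K}|f_i|-|m|+\max\{0,\ell(m)-|K|\}.\tag{2.8}$$

By (2.4), the same holds with $(l,f,m)$ replaced by $(j,e,n)$. Moreover, $F_{0,0}$ contains only integer powers of $x$.

**An eigenvalue equation.**

$$\mathsf Q^{N,N}_{w_0,n_0}Z_N=\prod_{j=1}^N\tilde h(w_j/w_0,n_j-n_0)\;Z_N.\tag{2.9}$$

**Two exact integrals.** Let $\phi(y)=\frac{(1-ty)(1-uy)}{(1-y)(1-qy)}$. Then

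$$\oint_w\mu_0(w)F_{0,0}(z,w)=1,\qquad \oint_w\mu_0(w)\sum_{i,j}w_{ij}\,F_{0,0}(z,w)=B(z):=\sum_i\prod_{j\ne i}\phi(z_{ij}).\tag{2.10}$$

## 3 The $T(U(N))$ index at finite $N$

We show that $F_{m,n}$ has degree at most $|n|$ in $z$, up to terms whose order in $x$ grows with $N$.

### 3.1 Weighted order and degree

Fix two signs $\epsilon,\epsilon'$. All estimates in this section hold for each of the four choices. For a monomial of $F_{m,n}$, set

$$v_{s,r}(x^\alpha z^ew^f)=\alpha+\epsilon s\sum_i\mathrm{sgn}(m_i)e_i+\epsilon'r\sum_i\mathrm{sgn}(n_i)f_i.\tag{3.1}$$

Powers of $a$ are ignored. For a series, $v$ is the infimum over its monomials. Thus $v(fg)\ge v(f)+v(g)$, and taking a constant term cannot decrease $v$.

For $s,r\le1$, the factors $\Pi_m^{\pm1}$ and $\tilde\Pi_n^{\pm1}$ have $v\ge0$. Hence (2.8) and its mirror give, for $0\le s,r\le\frac12$,

$$v_{s,r}(F_{m,n})\ge-s|n|-r|m|,\qquad v_{0,\frac12}(F_{m,n})\ge\ell(m)-\Omega(m),\tag{3.2}$$

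where

$$\Omega(m)=\tfrac12\big(|m|+\ell(m)+\ell(n)\big).$$

The second inequality uses $K=\{i:n_i\neq0\}$.

Define the degree of $z^e$ in the flux sector $m$ as

$$\deg z^e=\Big|\sum_{m_i>0}e_i\Big|+\Big|\sum_{m_i<0}e_i\Big|+\sum_{m_i=0}|e_i|.\tag{3.3}$$

It is subadditive. By homogeneity, every monomial of $F_{m,n}$ has degree congruent to $|n|$ modulo $2$. Split $F_{m,n}=F^\le_{m,n}+F^>_{m,n}$ into the parts of degree $\le|n|$ and $\ge|n|+2$. The estimate we need is

$$\boxed{\,v_{1,\frac12}\big(F^>_{m,n}\big)\ge N-|n|-\Omega(m)\,}\tag{3.4}$$

for all $N$, $m$ and $n$. Its mirror bounds $v_{\frac12,1}$ of the part with degree $>|m|$ in $w$.

### 3.2 The Gaussian approximation and its error

Write $\mathrm{PE}[f]=\exp\sum_{b\ge1}f_b/b$, where $f_b$ is $f$ with every fugacity raised to the power $b$. Let $y_1,\dots,y_M$ be variables with zero flux, and put $p=\sum y_i$ and $\bar p=\sum y_i^{-1}$. Assign size $b$ to $p_b$ and $\bar p_b$. A symmetric Laurent polynomial of degree $\le d$ in $y$ is a polynomial of size $\le d$ in these power sums.

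Suppose that:

- $g=1+O(x)$ depends only on $t$ and $u$;
- $J$ and $\bar J$ are independent of $y$ and have $v\ge\frac12$;
- in $f(p_b,\bar p_b)$, the coefficient of each monomial of size $d$ has $v\ge v_0+d/2$.

Then

$$\oint_y\Delta_0(y)\,\mathrm{PE}\big[p\bar p-g(p-J)(\bar p-\bar J)\big]f=\Big(\prod_bg_b^{-1}\Big)\,\mathbb Ef+\mathcal E,\qquad v(\mathcal E)\ge v_0+M+1.\tag{3.5}$$

Here $\mathbb E$ is the Gaussian average with means $J_b,\bar J_b$ and variance $b/g_b$. It contracts pairs $p_b\bar p_b$ to $b/g_b$ and replaces the remaining $p_b,\bar p_b$ by $J_b,\bar J_b$.

To see this, write the exponent as $(1-g)p\bar p+g(J\bar p+\bar Jp)-gJ\bar J$. The terms of size $d$ in the whole integrand then have $v\ge v_0+d/2$. On monomials of size at most $2M+1$, the Haar average equals the average over independent centred complex Gaussians with $\langle p_b\bar p_b\rangle=b$ [14]. That Gaussian average gives the first term of (3.5). The error comes from sizes $d\ge2M+2$.

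### 3.3 Proof of the estimate

Fix $n$, abbreviate $F_m=F_{m,n}$, and keep the weight $r=\frac12$ on $w$. At $w_0=1$ and $n_0=0$, equation (2.9) becomes

$$F_m(z)=t^{-|n|/2}\Lambda^{-1}\sum_{m'\in\mathbb Z^N}u^{c(m,m')}\oint_{z'}\mathcal K(z,z')F_{m'}(z').\tag{3.6}$$

The factor $\Lambda=t^{-|n|/2}\prod_j\tilde h(w_j,n_j)=1+O(x^{1/2})$ is independent of $z$, and $v(\Lambda^{-1})\geq0$. The kernel $\mathcal K$ is $\Pi_m(z)^{-1}\Pi_{m'}(z')V_{m'}(z')\prod h$ with its zero-point power of $u$ removed.

Give $z$ the weight $s=1$, and give $z'$ a weight $s'$ as in (3.1), using the signs of $m'$. The kernel has three properties.

1. For $s'=\frac12$, we have $v(\mathcal K)\ge0$.

2. For $s'=1$, every monomial of $\mathcal K$ with degree $d$ in $z$ has $v\ge d/2$.

3. Let $y$ be the variables $z'_j$ with $m'_j=0$. Then

$$\mathcal K=\Delta_0(y)\,\mathrm{PE}\big[p\bar p-g(p-J)(\bar p-\bar J)\big]R,\tag{3.7}$$

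$$g=\frac{1-u}{1-q},\qquad J=t^{1/2}\sum_ix^{|m_i|}z_i-\sum_{m'_j\ne0}x^{|m'_j|}z'_j.$$

Here $\bar J$ is $J$ with $z$ and $z'$ inverted. The factor $R$ depends only on ratios of variables whose fluxes are non-zero and of the same sign. For $s'=\frac12$, we have $v(R)\ge0$ and $v(J),v(\bar J)\ge\frac12$.

The first two properties follow from $|\mathrm{sgn}\,b-\mathrm{sgn}\,b'|\le|b-b'|$. A hypermultiplet letter $t^{1/2}x^{|m_i-m'_j|}(z_i/z'_j)^{\pm1}$ has $v\ge0$ for $s'=\frac12$, and $v\ge\frac12$ for $s'=1$. A letter of $\Pi_m$ has $v\ge1$ and degree at most $2$. All other letters are independent of $z$ and have $v\ge0$.

For the third property, note that $|b-b'|=|b|+|b'|$ unless $b$ and $b'$ are non-zero and of the same sign. Put $P=\sum x^{|m_i|}z_i$, and define $P'$ likewise from $(z',m')$. Up to same-sign factors, the contributions to the exponent are:

- $p\bar p-gP'\bar P'$ from $V_{m'}\Pi_{m'}/\Delta_0(y)$;
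- $t^{1/2}g(P\bar P'+\bar PP')$ from the hypermultiplets;
- $-tgP\bar P$ from $\Pi_m^{-1}$.

These add up to the exponent in (3.7).

From now on write $c=c(m,m')=\frac12\sum_b\delta_b^2$. The inequalities $|\delta|\le\delta^2$ and $|\delta|\le\frac12(1+\delta^2)$, the second used at the levels $b=\pm1$, give

$$|m'|-|m|\le2c,\qquad \Omega(m')-\Omega(m)\le c+1.\tag{3.8}$$

If $\ell(m')\le\ell(m)$, the first inequality improves the second to $\Omega(m')-\Omega(m)\le c$.

We now bound the contribution of each part of $F_{m'}$ to $F_m^>$.

**The part $F^>_{m'}$.** All dependence on $z$ comes from $\mathcal K$, and we want degree at least $|n|+2$. By property 2, this contribution has

$$v\ge c+1+v_{1,\frac12}(F^>_{m'}).\tag{3.9}$$

**The part $F^\le_{m'}$.** Take $s'=\frac12$. The coefficient of a monomial of size $d$ has degree at most $|n|-d$ in the remaining variables $z'$. By (3.2), we may therefore apply (3.5) with

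$$v_0=\ell(m')-\Omega(m')-\tfrac12|n|,\qquad M=N-\ell(m').$$

The Gaussian term does not contribute to $F_m^>$. Indeed, extend (3.3) to $(z,z')$ by merging the two positive blocks and merging the two negative blocks. Then $J_b$ and $\bar J_b$ have degree at most $b$, and $R$ has degree zero. So $R\,\mathbb EF^\le_{m'}$ has degree at most $|n|$, and so does its constant term in $z'$.

Only the error $\mathcal E$ remains. It contributes with

$$v\ge c+N+1-\Omega(m')-|n|\ge N-|n|-\Omega(m).\tag{3.10}$$

**Closing the estimate.** Property 1, together with (3.2) and (3.8), gives $v_{1,\frac12}(F_m)\ge-|n|-\frac12|m|$. Hence

$$\beta(m)=v_{1,\frac12}(F_m^>)+|n|+\Omega(m)$$

is a non-negative multiple of $\frac12$, or is infinite. Equations (3.9) and (3.10) say that

$$\beta(m)\ge\min\Big\{N,\ \min_{m'}\big[\beta(m')+c+1+\Omega(m)-\Omega(m')\big]\Big\}.$$

Choose $m$ that minimises $\beta$ and, among the minimisers, has the largest $\ell(m)$. If $\ell(m')>\ell(m)$, then $\beta(m')>\beta(m)$, so the square bracket exceeds $\beta(m)$ by (3.8). If $\ell(m')\le\ell(m)$, the bracket is at least $\beta(m')+1$. Thus $\beta(m)\ge N$, which proves (3.4).

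### 3.4 The case of zero flux

For $m=n=0$, (3.4) and its mirror show that $F_{0,0}$ is a constant plus $O(x^N)$. We need one more fact:

> At order $x^N$, every monomial of $F_{0,0}$ has degree at most $2$ in $z$ or degree at most $2$ in $w$.

Consider the terms of (3.6) with degree at least $4$ in $z$. For these, (3.9) improves by one. By (3.4) and (3.8), the parts $F^>_{m'}$ therefore contribute only at order $x^{N+1}$ or higher.

For $F^\le_{m'}$, use (3.5) without weights and with $v_0=0$. The error has order at least

$$c(0,m')+N-\ell(m')+1=N+\tfrac12(\nu_1-1)^2+\tfrac12(\nu_{-1}-1)^2+\tfrac12\sum_{|b|\ge2}\nu_b^2,$$

where $\nu_b=\nu_b(m')$. This equals $N$ only for permutations of $m'=(1,0,\dots,0,-1)$. In that case only the order $x^0$ part of $F_{m'}$ matters. By (2.8), this part has degree at most $2$ in $w$, which proves the claim.

## 4 A single $U(N)_k$ gauge group with a $T$-link

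Let $N\ge2$ and $|k|\ge3$. The contributions to (2.7) turn out as follows.

| Sector | Level | Contribution |
|---|---|---|
| $m=0$ | any | $1-\sum_{j=1}^{N-1}t^ju^{N-j}+O(x^{N+1})$ |
| all $m\ne0$ | $\lvert k\rvert\ge4$ | $O(x^{N+1})$ |
| all $m\ne0$ | $\lvert k\rvert=3$ | $O(x^{2N/3})$ |

These entries give (1.1) and (1.2). We derive them in turn.

### 4.1 The sector with no flux

Expand in $U(N)$ characters with zero total charge:

$$F_{0,0}=\sum_{\lambda,\lambda'}f_{\lambda\lambda'}\,\chi_\lambda(z)\chi_{\lambda'}(w).$$

By section 3.4, all coefficients other than $f_{00}$ are $O(x^N)$. They are $O(x^{N+1})$ if both characters have degree at least $4$. The only character of degree $2$ is the adjoint.

Since $\mu_0=\Delta_0\,(1+O(x))$, the first identity in (2.10) gives

$$f_{00}\oint\mu_0=1+O(x^{N+1}).\tag{4.1}$$

Orthogonality of characters then yields

$$\oint_z\mu_0(z)F_{0,0}(z,z)=1+f_{\rm adj,adj}+O(x^{N+1}).$$

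Now subtract the first identity in (2.10) from the second. This shows that, up to $O(x^{N+1})$, $f_{\rm adj,adj}$ is the coefficient of $\chi_{\rm adj}$ in $B(z)$.

To compute $B$, put $\gamma=(1-t)(1-u)/(1-q)$ and integrate $\prod_j\phi(\xi/z_j)\,\frac{d\xi}{2\pi i\xi}$ over $|\xi|=|x|^{-1}$. The poles at $\xi=0$ and $\xi=z_i$ give $1-\gamma B$. On the contour we have

$$\phi(y/x)=u\,\frac{(1-ay)(1-a/y)}{(1-xy)(1-x/y)}.$$

Expanding in $x$ gives

$$1-\gamma B(z)=\sum_{j=0}^Nt^ju^{N-j}e_j(z)\,e_j(z^{-1})+O(x^{N+1}),$$

where $e_j$ is the character of the $j$-th antisymmetric power. The product $e_j(z)e_j(z^{-1})$ contains the adjoint once for $1\le j\le N-1$, and not at all for $j=0,N$. Therefore

$$f_{\rm adj,adj}=-\sum_{j=1}^{N-1}t^ju^{N-j}+O(x^{N+1}).$$

### 4.2 The monopole sectors

Homogeneity forces $\Sigma m=0$. Put $D=|m|\ge2$ and $M=N-\ell(m)$, so that $M+D\ge N$.

Choose $\epsilon=\epsilon'=-\mathrm{sgn}\,k$, and give $z$ and $w$ the same weight $s\le1$. Then $v(z^{-km})=|k|sD$ and $v(\mu_m)\ge0$. By (3.2) with $s=\frac12$, the sector $m$ starts at order at least $\frac12(|k|-2)D$. In particular, (2.7) converges as a power series.

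Split $F_{m,m}$ into four parts, according to whether its degrees in $z$ and in $w$ exceed $D$. At $n=m$, the right side of (3.4) is $M-\frac32D$.

**Both degrees exceed $D$.** Averaging (3.4) with its mirror gives $v_{\frac34,\frac34}\ge M-\frac32D$. This part contributes at order at least

$$M+\tfrac34(|k|-2)D.\tag{4.2}$$

**Exactly one degree exceeds $D$.** Raising the weight of the other set of variables from $\frac12$ to $1$ lowers $v$ by at most $D/2$. So $v_{1,1}\ge M-2D$, and the order is at least

$$M+(|k|-2)D.\tag{4.3}$$

**Neither degree exceeds $D$.** At $w=z$, this part has degree at most $2D$. The measure $\mu_m$ has the form (3.7), with $g=\gamma$ and $J=-\sum_{m_i\ne0}x^{|m_i|}z_i$. Apply (3.5) with $s=\frac12$ and $v_0=-D$.

The Gaussian term again has degree at most $2D$. The Chern–Simons factor has degree $|k|D>2D$, so their product has no constant term. The error contributes at order at least

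$$M+1+\tfrac12(|k|-2)D.\tag{4.4}$$

For $|k|\ge4$, each of (4.2)–(4.4) is at least $N+1$. This completes the proof of (1.1).

For $|k|=3$, (4.2) and (4.3) are at least $3N/4$. The last part also has $v_{1,1}\ge-2D$, so it contributes at order at least

$$\max\{D,\ M+1+\tfrac12D\}\ge\tfrac23(M+D+1).$$

This proves (1.2).

At $a=1$, equation (1.1) gives $1-x^2$ for $N=2$ and $1-2x^3$ for $N=3$, in agreement with [1] and [2]. It cannot extend unchanged to $|k|=3$, because the index there begins with $1-2x^2$ for $N=2$ [1, 5].

### 4.3 Supersymmetry enhancement

We make two standard assumptions. The theory flows to an SCFT whose $\mathcal N=3$ $R$-symmetry is the manifest one, and a continuous symmetry acting on its local operators has a conserved current. The multiplet data we use are those of [15, 16].

For $N=2$, the extra current is visible at order $x^2$, as in [1]. For $N\ge3$ and $|k|\ge4$, the coefficients of $x$ and $x^2$ both vanish, so the criterion of [16] is inconclusive. The term at order $x^N$ settles the question.

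The orders $x^{1/2}$ and $x$ count free fields and $\mathcal N=3$ flavour current multiplets, with no cancellations. By (1.1), there are none of either. However, (1.1) depends on $a$ at order $x^N$, so the axial symmetry acts non-trivially at the fixed point.

Its current lies in an $\mathcal N=2$ multiplet $A_2\bar A_2[0]_1^{(0)}$. This must descend from an $\mathcal N=3$ flavour current multiplet or from an extra SUSY-current multiplet. The first option is excluded, so supersymmetry is enhanced to $\mathcal N=4$.

This establishes the conjecture of [2] for all $N$ and $|k|\ge4$. The existence of an $\mathcal N=2$ marginal operator was an input to the argument in [2]. Here it is a consequence, since the current must be cancelled at order $x^2$.

## 5 $U(N)_{k_1}\times\dots\times U(N)_{k_L}$ with $L$ $T$-links

For the monodromy $J_{k_1}\cdots J_{k_L}$, the index is

$$\sum_{m^{(1)},\dots,m^{(L)}}\oint\prod_{i=1}^L\mu_{m^{(i)}}(z^{(i)})\,(z^{(i)})^{-k_im^{(i)}}F_{m^{(i)},m^{(i+1)}}(z^{(i)},z^{(i+1)}),$$

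with cyclic labels. Assume that $|k_i|\ge2$, with strict inequality for some $i$.

By the theory of minus continued fractions, every hyperbolic element of $SL(2,\mathbb Z)$ is conjugate, up to sign, to such a product. The sign amounts to charge conjugation in one link, which does not affect the estimates below.

The sector with no flux equals $1+O(x^N)$, by section 3.4 and (4.1). For any other sector, put $D_i=|m^{(i)}|$ and $\mathcal D=\sum_iD_i>0$. We bound its order in two ways.

**First bound.** Define $(As)_i=|k_i|s_i-s_{i-1}-s_{i+1}$. The matrix $A$ is symmetric and irreducibly diagonally dominant, with non-positive off-diagonal entries. Its inverse therefore has positive entries. Choose $\theta>0$ so that $s=\theta A^{-1}(1,\dots,1)$ satisfies $s_i\le\frac12$.

Give node $i$ the weight $s_i$ and the sign $-\mathrm{sgn}\,k_i$. By (3.2), the order of the sector is at least $\sum_iD_i(As)_i=\theta\mathcal D$.

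**Second bound.** Since (3.4) holds for all choices of signs, it also bounds $v_{0,0}$. We may therefore replace each $F$ by its part of low degree in both sets of variables, with an error of order at least $N-\frac52\mathcal D$.

Because $\sum_is_i(AD)_i=\theta\mathcal D>0$, some node satisfies $|k_i|D_i>D_{i-1}+D_{i+1}$. Apply (3.5) at this node, without weights and with $v_0=-\mathcal D$. The Gaussian term vanishes by degree, as in section 4.2. The error has order at least $N-2\mathcal D$.

The sector thus starts at order at least $\max\{\theta\mathcal D,\ N-\frac52\mathcal D\}$. This proves (1.3) with $\kappa=2\theta/(2\theta+5)$.

On the gravity side, the Kaluza–Klein spectrum of the $\mathcal N=4$ solution arranges into long graviton multiplets, some of which sit at the unitarity bound [7, 8]. A long multiplet does not contribute to the index, even at that bound. The multi-particle supergravity index is therefore $1$. Equation (1.3) reproduces this to all orders in $x$, at fixed levels, for every hyperbolic monodromy.

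## 6 Conclusion and perspectives

For $|k|\geq4$, the index of the pure $S$-fold theory agrees with supergravity below order $x^N$ and first differs from it at exactly that order. The correction also shows that the axial symmetry belongs to an $\mathcal N=4$ $R$-symmetry.

Some questions remain. We have not determined the leading correction for $|k|=3$ or for several $T$-links, and the exponents in (1.2) and (1.3) need not be optimal. In particular, section 4.3 does not cover $|k|=3$. The order $x^N$ suggests a D3-brane wrapped on a three-sphere, and it would be interesting to obtain the coefficient in (1.1) from such a brane. Since (3.4) concerns $T(U(N))$ alone, it may also be useful for the flavoured theories of [1, 2].

## A Derivation of the properties of $T(U(N))$

### A.1 The bound on charges

Iterating (2.2) expresses $u^{-\rho(m)}Z_N$ as a sum over flux patterns $m^{(1)},\dots,m^{(N)}=m$. Each term is $u^Cw^f$ times a series that is independent of $w$ and has no negative powers of $u$. With $\delta_{b,i}=\nu_b(m^{(i)})-\nu_b(m^{(i-1)})$, equation (2.5) gives

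$$C=\tfrac12\sum_{b,i}\delta_{b,i}(\delta_{b,i}-1)\ge0,\qquad f_i=\sum_b\mathrm{sgn}(b)\,\delta_{b,i},\qquad \sum_i\delta_{b,i}=\nu_b(m).$$

A negative $\delta$ adds at least $|\delta|$ to $C$. Hence only finitely many patterns have a given $C$.

Put $\sigma_i=-\mathrm{sgn}f_i$ for $i\in K$, and $\sigma_i=0$ otherwise. Then

$$2C-\sum_{i\in K}|f_i|=\sum_{b,i}\big[\delta_{b,i}(\delta_{b,i}-1)+\sigma_i\,\mathrm{sgn}(b)\,\delta_{b,i}\big].$$

Each bracket is at least $-\delta_{b,i}$, so level $b$ contributes at least $-\nu_b(m)$. In addition, the two brackets with $b=\pm1$ at step $i$ add up to at least $-1$ if $i\in K$, and to at least $0$ otherwise. These two levels therefore contribute at least $-\min\{\ell(m),|K|\}$. This proves (2.8).

The number $C$ is an integer. For $n=0$, gauge invariance forces the hypermultiplet letters of each link to occur in pairs. So $F_{0,0}$ has only integer powers of $x$.

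### A.2 The eigenvalue equation

We use the abelian mirror identity [17]

$$\frac{(t)_\infty}{(u)_\infty}\sum_{b\in\mathbb Z}w^b\oint_yy^nh(y,b)=\tilde h(w,n).\tag{A.1}$$

For each power of $w$, this is Heine's transformation of ${}_2\phi_1$.

Consider $Z_{N+1}$ with additional parameters $(z_0,m_0)$ and $(w_0,n_0)$. Multiply it by

$$u^{-\frac12\sum_i(m_0-m_i)}z_0^{-n_0}w_0^{-m_0}.$$

Extract a fixed power of $w_0$, and let $m_0\to\infty$ at fixed order in $x$. Only patterns with bounded $C$ matter. By permutation symmetry, we may place $(w_0,n_0)$ at either end of the quiver.

*At the last step.* The power of $w_0$ fixes $\Sigma m'$. Bounded $C$ bounds the entries of $m'$ from below, so $m'$ stays bounded. The hypermultiplets of $z_0$ reduce to $u^{\frac12\sum_j(m_0-m'_j)}$. The limit is $\mathsf Q^{N,N}_{u^{1/2}w_0,n_0}Z_N$.

*At the first step.* Now the flux of the first node is $m_0+O(1)$. Bounded $C$ implies that the node of rank $j+1$ has exactly one large flux, $\hat m_j=m_0+O(1)$, while its other fluxes stay bounded. Here $0\le j\le N$ and $\hat m_N=m_0$.

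Letters connecting large and bounded fluxes disappear in the limit. Let $S_j$ be the sum of the bounded fluxes at node $j$, with $S_0=0$. The mixed zero-point factors and the normalisation give $u$ to the power

$$\tfrac12\sum_{j=1}^N\big[(j-1)\hat m_j-S_{j-1}+j\hat m_{j-1}-S_j\big]-\sum_{j=0}^{N-1}(j\hat m_j-S_j)-\tfrac12(Nm_0-S_N)=\tfrac12(\hat m_0-m_0).$$

The bounded fluxes reproduce $Z_N$. The large fluxes form an abelian chain. In the variables $b_j=\hat m_j-\hat m_{j-1}$, this chain splits into $N$ copies of (A.1). The limit is

$$Z_N\prod_j\tilde h\big(w_j/(u^{1/2}w_0),\,n_j-n_0\big).$$

Equating the two limits and rescaling $w_0$ gives (2.9).

### A.3 The two integrals

Let $P_\lambda$ be the Macdonald polynomials with parameters $(q,u)$. We use the following formulae from [18, chapter VI]:

$$\prod_{i,j}\frac{(uz_iy_j)_\infty}{(z_iy_j)_\infty}=\sum_\lambda b_\lambda P_\lambda(z)P_\lambda(y),\qquad P_{\lambda+(1^N)}(z)=\det z\;P_\lambda(z),$$

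$$b_\lambda\oint_z\Delta_0\tilde\Pi_0\,P_\lambda(z)P_{\lambda'}(z^{-1})=\delta_{\lambda\lambda'}\,c^N_\lambda(1),\qquad c_\lambda^N(\eta)=\prod_{i=1}^N\frac{(\eta^2q^{\lambda_i+1}u^{N-i})_\infty}{(\eta^2q^{\lambda_i}u^{N-i+1})_\infty}.$$

Also, $P_\lambda$ is an eigenfunction of $\sum_i\prod_{j\ne i}\frac{uz_i-z_j}{z_i-z_j}T_i$ with eigenvalue $\sum_iq^{\lambda_i}u^{N-i}$. Here $T_i$ sends $z_i$ to $qz_i$.

At $m=0$, the hypermultiplets in (2.2) form two Cauchy kernels. Put $Y_j=x^{|m'_j|}z'_j$, $\bar Y_j=x^{|m'_j|}/z'_j$ and $\eta=x^{|n_0|}$. The formulae above give

$$\oint_z\Delta_0\tilde\Pi_0\Big(\frac{\det z}{\det z'}\Big)^{n_0}\prod_{i,j}h\Big(\frac{z_i}{z'_j},m'_j\Big)=t^{N|n_0|/2}\,(\eta u^{N/2})^{|m'|}\,\Gamma(\eta),\tag{A.2}$$

$$\Gamma(\eta)=\sum_\lambda t^{|\lambda|}b_\lambda\,c_\lambda^N(\eta)P_\lambda(Y)P_\lambda(\bar Y).$$

Define $\Phi_N(w,n)=\oint_z\Delta_0\tilde\Pi_0(z)Z_N(z,0;w,n)$. We claim that

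$$\Phi_N(w,n)=\delta_{n,0}\,\tilde\Pi_0(w).\tag{A.3}$$

Integrate (2.9) at $m=0$ against $\Delta_0\tilde\Pi_0(z)$. By (A.2), the left side is even in $n_0$. For $n\ne0$, the eigenvalue is not even in $n_0$, as one sees at large $|n_0|$. Hence $\Phi_N(w,n)=0$ for $n\neq0$.

For $n=0$ we obtain

$$H(\eta)\,\Phi_N=\sum_{m'}\oint_{z'}w_0^{-\Sigma m'}V_{m'}\,(\eta u^{N/2})^{|m'|}\,\Gamma(\eta)\,Z_N(z',m';w,0),\tag{A.4}$$

$$H(\eta)=\prod_{j,\pm}\frac{(tu^{1/2}\eta\,(w_j/w_0)^{\pm1})_\infty}{(u^{1/2}\eta\,(w_j/w_0)^{\pm1})_\infty}.$$

Both sides are power series in $\eta$ with no negative powers of $x$. They agree at $\eta=x^j$ for all $j\ge0$, so they agree identically.

Next, compute $\Phi_{N+1}$ from $Z_{N+1}=\mathsf Q^{N+1,N}_{w_0,0}Z_N$ using the same Cauchy expansion. For $\lambda$ with at most $N$ rows,

$$c_\lambda^{N+1}(1)=\frac{(q)_\infty}{(u)_\infty}\,c^N_\lambda(u^{1/2}).$$

The result is therefore $(q)_\infty/(u)_\infty$ times the right side of (A.4) at $\eta=u^{1/2}$. That is,

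$$\Phi_{N+1}=\frac{(q)_\infty}{(u)_\infty}\prod_{j,\pm}\frac{(q(w_j/w_0)^{\pm1})_\infty}{(u(w_j/w_0)^{\pm1})_\infty}\;\Phi_N.$$

Induction from $\Phi_0=1$ proves (A.3). Its mirror is

$$\oint_w\Delta_0\Pi_0(w)Z_N(z,m;w,0)=\delta_{m,0}\,\Pi_0(z).$$

At $m=0$, this is the first identity in (2.10).

Finally, integrate (2.9) at $m=n=0$ against $\Delta_0\Pi_0(w)$. Only $m'=0$ survives, and $V_0\Pi_0=\Delta_0\tilde\Pi_0$. So (A.2) gives

$$\oint_w\Delta_0\Pi_0(w)\,H(\eta)\,Z_N(z,0;w,0)=\Gamma(\eta)\big|_{Y=z,\ \bar Y=z^{-1}}.$$

Compare the coefficients of $\eta^2w_0^0$. On the left, $H$ gives $u\big(\frac{1-t}{1-q}\big)^2\sum_{i,j}w_{ij}$. On the right, $c^N_\lambda$ gives $u\frac{1-t}{1-q}$ times the Macdonald eigenvalue.

We can therefore act with the Macdonald operator on the variables $Y$ in $\prod_{i,j}(qY_i\bar Y_j)_\infty/(tY_i\bar Y_j)_\infty$. At $Y=z$ and $\bar Y=z^{-1}$, the result is $\frac{1-t}{1-q}B(z)\Pi_0(z)$. This is the second identity in (2.10).
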